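\documentclass[11pt,reqno]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathds{1}}
\newcommand{\Reff}{\mathcal{R}_{\mathrm{eff}}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\past}{past}
\DeclareMathOperator{\diam}{diam}

\title{\textbf{Sharp quantitative one-endedness for uniform spanning forests of unimodular random networks}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the tail of the size of the past of the root in the wired uniform spanning forest of an arbitrary unimodular random rooted network, recurrent or transient, by the cube root of a normalized effective resistance. The exponent $1/3$ is optimal, even among one-ended recurrent graphs of bounded degree. This makes quantitative the theorem of van Engelenburg and Hutchcroft that the uniform spanning tree of a recurrent unimodular random graph has as many ends as the graph. It also extends that theorem to networks, under a first moment condition on the resistances that we show to be optimal.
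\end{abstract}

\section{Introduction}

A \textbf{network} is a connected, locally finite graph $G=(V,E)$ in which each edge has a positive \textbf{conductance} $c(e)$ and a \textbf{resistance} $r(e)=1/c(e)$. We write $c(v)$ for the total conductance of the edges at $v$. Graphs are regarded as networks with unit conductances, so that $c(v)=\deg(v)$. The \textbf{uniform spanning tree} (UST) of a finite network gives each spanning tree a probability proportional to the product of its conductances. The \textbf{wired uniform spanning forest} (WUSF) of an infinite network is the weak limit of the USTs obtained by contracting the complement of a large finite set to one vertex \cite{Pem,BLPS}. All its components are infinite. If $G$ is recurrent it is connected, and is called the UST of $G$.

The number of \textbf{ends} of a graph is the supremum of the number of infinite components that can be left by deleting finitely many vertices. For the WUSF, ends can be studied one vertex at a time. If deleting $v$ from its tree leaves exactly one infinite component, the \textbf{past} of $v$, written $\past(v)$, is the set of vertices of the tree outside that component. Otherwise $v$ lies on a bi-infinite path and we let $\past(v)$ be the whole tree. Thus every tree is one-ended if and only if every past is finite, and a tail bound for $|\past(v)|$ is a quantitative form of one-endedness.

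For \emph{unimodular random rooted graphs} (see Section~\ref{sec:unimodular}) the qualitative picture is complete. In the transient case all trees are one-ended, as shown by Aldous and Lyons \cite{AL} for bounded degrees and by Hutchcroft \cite{H16,H18} in general. In the recurrent case, Aldous and Lyons conjectured that the UST has as many ends as the graph. This was proved by van Engelenburg and Hutchcroft \cite{vEH}, following the planar case \cite{AHNR} and the work of Berestycki and van Engelenburg \cite{BvE} on harmonic measure from infinity; see \cite{NP} for a survey of the potential theory involved. The proof in \cite{vEH} is specific to recurrence and gives no rate, and it is observed there that the statement is false for networks.

Tail bounds for the past are known under isoperimetric or heat kernel hypotheses and on particular lattices \cite{LMS,BM,H20,HS,LLS}. We know of none that applies to all unimodular graphs. In this paper we prove such a bound and determine the best exponent in it.

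Let $S_p$ be the random set that contains each vertex independently with probability $p$, and let
\[
R_n=\Reff(o\lr S_{1/n})
\]
be the effective resistance from the root to $S_{1/n}$, with wired boundary conditions at infinity. This random variable is the typical resistance across a region of volume $n$. It has order $n$ on $\Z$ and order $\log n$ on $\Z^2$, and it is at most $\Reff(o\lr\infty)<\infty$ on a transient network.

\begin{theorem}\label{T:main}
There is a universal constant $C$ such that the WUSF of every infinite unimodular random rooted network $(G,o)$ satisfies
\[
\E\Big[\min\{1,c(o)^{-1/3}\}\,\id\big(|\past(o)|\ge n\big)\Big]\le C\,\Big(\E\min\{1,R_n/n\}\Big)^{1/3}
\qquad\text{for every }n\ge2.
\]
In particular, if $R_n/n\to0$ in probability along some subsequence, then every component of the WUSF is one-ended almost surely.
\end{theorem}

No assumption is made on the degrees or the conductances. The last sentence of the theorem covers all transient unimodular networks. For graphs with degrees at most $\Delta$ the theorem gives
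\begin{equation}\label{eq:bdd}
\PP(|\past(o)|\ge n)\le C\Big(\frac{\Delta\,\E R_n}{n}\Big)^{1/3}.
\end{equation}
This is $O(n^{-1/3})$ if $\E\Reff(o\lr\infty)<\infty$. Since resistance is at most graph distance, it is $O(n^{-(d-1)/(3d)})$ if all balls of radius $t$ contain at least a constant times $t^d$ vertices.

Theorem~\ref{T:main} leads to the following extension of the main theorem of \cite{vEH}. Its hypothesis is vacuous for graphs.

\begin{theorem}\label{T:ends}
Let $(G,o)$ be an infinite unimodular random rooted network with
\begin{equation}\label{eq:moment}
\E\sum_{e\ni o}r(e)\,\id(r(e)>1)<\infty .
\end{equation}
Almost surely, if $G$ is not two-ended then every component of its WUSF is one-ended. If $G$ is recurrent, then its UST has the same number of ends as $G$ almost surely.
\end{theorem}

Neither the exponent in Theorem~\ref{T:main} nor the moment in Theorem~\ref{T:ends} can be improved.

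\begin{theorem}\label{T:sharp}\
\begin{enumerate}
\item[(a)] For every $\beta\in(0,1)$ and $\eps>0$ there are a one-ended, recurrent, bounded degree unimodular random rooted graph and a constant $b>0$ such that
\[
\E R_n\le b^{-1}n^\beta\quad\text{and}\quad\PP(|\past(o)|\ge n)\ge b\,n^{-(1-\beta)/3-\eps}\qquad\text{for all }n\ge2.
\]
\item[(b)] Let $\psi:[1,\infty)\to[0,\infty)$ satisfy $\psi(r)/r\to0$ as $r\to\infty$. There is a one-ended, recurrent unimodular random rooted network, with degrees at most $4$ and resistances at least $1$, such that $\E\sum_{e\ni o}\psi(r(e))<\infty$ and the UST is almost surely two-ended.
\end{enumerate}
\end{theorem}

This optimality is over the whole class of unimodular graphs: on $\Z^d$ with $d\ge 2$ the true decay is faster than \eqref{eq:bdd}. We also do not characterize one-endedness when \eqref{eq:moment} fails. The condition in Theorem~\ref{T:main} is then still sufficient, but one-ended trees with very small conductances show that it is not necessary.

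Our method has a consequence for finite graphs as well. For a lower bound on UST distances in finite transitive graphs, see the recent work of Cai \cite{Cai}.

\begin{corollary}\label{C:diam}
Let $T$ be the UST of a finite connected graph with $N\ge2$ vertices and maximum degree $\Delta$, and let $\overline R=N^{-2}\sum_{x,y}\Reff(x\lr y)$. Then $\E\diam(T)\le CN^{2/3}(\Delta\overline R)^{1/3}$ for a universal constant $C$.
\end{corollary}

\medskip
\textbf{About the proof.}
The recurrent and transient cases are treated together, and the earlier one-endedness theorems for the WUSF are not used. The exponent $1/3$ comes from an idea of Lawler \cite{Law91,Law99}, who bounded the growth exponent of loop-erased random walk on $\Z^2$ and $\Z^3$ by estimating the \emph{third} moment of an escape probability. Lemma~\ref{L:cubic} is a version of that estimate valid in every network. It is proved by tracking the resistance of the growing path; for related computations with capacity see \cite{HS}. With H\"older's inequality, it bounds the length of a branch in Wilson's algorithm in terms of a resistance and the volume of the subtree containing the branch.

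We apply this to the forest rooted at $S_{1/n}$, adding branches from denser and denser sets of vertices, as is often done on lattices \cite{Sch,BM}. Our sets are chosen at random, which controls the volumes of the subtrees without any geometric input. The outcome is that few vertices of this forest have two long arms. Finally, Russo's formula shows that the roots $S_{1/n}$ have little effect on the density of such vertices. This last step is what allows us to detect bi-infinite paths.

\section{Spanning forests with prescribed roots}\label{sec:det}

In this section $G$ is a fixed infinite network. We assume throughout the paper that there are no loops or parallel edges, since the former can be deleted and the latter merged.

\subsection{Wired forests and Wilson's algorithm}

Let $(V_j)$ be an exhaustion of $V$ by finite sets. For $A\subseteq V$, let $F_A$ be the weak limit as $j\to\infty$ of the UST of the network in which $A\cup V_j^c$ is contracted to one vertex. We view $F_A$ as a subgraph of $G$, so that $F=F_\emptyset$ is the WUSF. Similarly, $\Reff(x\lr A)$ is the increasing limit of $\Reff(x\lr A\cup V_j^c)$, and is zero if $x\in A$. It decreases with $A$, and is at least $1/c(x)$ if $x\notin A$.

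Call $A$ \textbf{absorbing} if the random walk from every vertex hits $A$ almost surely. The walk has infinite range, so $S_p$ is almost surely absorbing for every $p>0$. We use three standard facts; see \cite[Chapters 4 and 10]{LP}.

\begin{enumerate}
\item[(F1)] If $A\subseteq A'$ then $F_A$ stochastically dominates $F_{A'}$, by the theorem of Feder and Mihail \cite{FM}. If $A^c$ is finite and $s\notin A$, then $F_A$ has exactly one more edge than $F_{A\cup\{s\}}$, so the two can be coupled to differ by the deletion of a single edge.
\item[(F2)] If $A$ is absorbing, $F_A$ can be sampled by Wilson's algorithm \cite{Wil} rooted at $A$: in any order, run a random walk from each vertex until it hits the current forest, and add its loop-erasure. Each component of $F_A$ contains exactly one vertex of $A$.
\item[(F3)] Let $S$ be absorbing and let $X\subseteq V$. Condition on the paths in $F_S$ from $X$ to $S$, and let $A$ be the union of $S$ and their vertex sets. Then the remaining edges of $F_S$ are distributed as $F_A$.
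\end{enumerate}
For finite $X$, (F3) is immediate from (F2). The general case follows by exhausting $X$, since (F2) shows that $F_{A_j}\to F_A$ weakly whenever absorbing sets $A_j$ increase to $A$.

\subsection{The harmonic measure of the tip}

Let $A$ be absorbing and let $x\notin A$. Let $\gamma$ be the path from $x$ to $A$ in $F_A$, with its last vertex removed. For a finite self-avoiding path $\eta$ in $V\setminus A$ starting at $x$, let $\eta^+$ be its last vertex and set
\[
\mu(\eta)=\PP(\eta\subseteq F_A),\qquad h(\eta)=\PP(\gamma\text{ begins with }\eta\mid\eta\subseteq F_A).
\]
Sums over $\eta$ will range over all such paths with $\mu(\eta)>0$, including the path with no edges. Note that $\mu(\eta)h(\eta)$ is the probability that $\gamma$ begins with $\eta$.

\begin{lemma}\label{L:cubic}
$\displaystyle\sum_\eta\frac{\mu(\eta)h(\eta)^3}{c(\eta^+)}\le2\,\Reff(x\lr A)$.
\end{lemma}

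\begin{proof}
The left side equals $\E\sum_i h(\gamma[0,i])^2/c(\gamma_i)$. The term $i=0$ is $1/c(x)\le\Reff(x\lr A)$. It therefore suffices to show that every path $\eta=(\eta_0,\dots,\eta_m)$ as above satisfies
\begin{equation}\label{eq:telescope}
\sum_{i=1}^m\frac{h(\eta[0,i])^2}{c(\eta_i)}\le\Reff(x\lr A).
\end{equation}
By (F2), each quantity here is the limit of the corresponding one for $A\cup V_j^c$. We may thus assume that the network is finite and that $A$ is a single vertex $a$.

Fix $i\ge1$ and write $v=\eta_i$. Given that $\eta[0,i]$ is in the tree, $\gamma$ begins with $\eta[0,i]$ exactly when the tree path from $a$ first meets $\eta[0,i]$ at $v$. By Wilson's algorithm in the network with $\eta[0,i]$ contracted, $h(\eta[0,i])$ is the probability that a random walk from $a$ hits $v$ before $\eta[0,i-1]$.

Let $g(y,z)$ be the voltage at $y$ when $\eta[0,i-1]$ is grounded and a unit current enters at $z$. Then $g$ is symmetric and $h(\eta[0,i])=g(a,v)/g(v,v)$. If $v$ is grounded too and the current enters at $a$, the voltage becomes $g(\cdot,a)-g(\cdot,v)g(v,a)/g(v,v)$. Hence
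\[
\Reff(a\lr\eta[0,i-1])-\Reff(a\lr\eta[0,i])=\frac{g(a,v)^2}{g(v,v)}=h(\eta[0,i])^2g(v,v).
\]
Since $g(v,v)=\Reff(v\lr\eta[0,i-1])\ge1/c(v)$, summing over $i$ gives \eqref{eq:telescope}.
\end{proof}

\subsection{The effect of adding roots}

Fix $0<\delta\le k$ and a weight function $w:V\to[\delta,k]$. For a set or path $K$ write $w(K)=\sum_{v\in K}w(v)$, and use the same convention for other functions. Let $\omega$ be a forest in $G$. An \textbf{arm} of $v$ is a self-avoiding path in $\omega$ of weight at least $k$ that starts at an $\omega$-neighbour of $v$ and avoids $v$. We call $v$ \textbf{central} if it has two arms that start at different neighbours, and put
\[
g_v(\omega)=w(v)\,\id(v\text{ is central in }\omega).
\]
This function is increasing in $\omega$. As $w\ge\delta$, it depends only on the edges in a finite ball around $v$.

\begin{lemma}\label{L:lip}
For every forest $\omega$ and edge $e\in\omega$, we have $\sum_v\big(g_v(\omega)-g_v(\omega\setminus\{e\})\big)\le4k$.
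\end{lemma}

\begin{proof}
Call a vertex \emph{lost} if it is central in $\omega$ but not in $\omega\setminus\{e\}$. Let $a$ be an endpoint of $e$, and root the component $Z$ of $a$ in $\omega\setminus\{e\}$ at $a$. It suffices to show that the lost vertices in $Z$ have total weight at most $2k$.

A lost vertex $v\in Z$ has an arm starting at one of its children, and this arm stays among its descendants. So $v$ has no arm in $Z$ starting at its parent. In particular, the proper ancestors of $v$ have total weight less than $k$. Moreover, if $v'\in Z$ is another lost vertex, then one of $v,v'$ is an ancestor of the other. Otherwise the path from the parent of $v$ to $v'$, continued along the descending arm of $v'$, would be such an arm of $v$. The lost vertices of $Z$ therefore lie on a single descending path from $a$, and all but the last of them have total weight less than $k$.
\end{proof}

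Let $f_v(A)=\E g_v(F_A)$, and define the influence of $s$ on $v$ by
\[
I_t(v,s)=\E\big[f_v(S_t\setminus\{s\})-f_v(S_t\cup\{s\})\big],
\]
which is non-negative by (F1).

\begin{lemma}\label{L:russo}
For all vertices $o,s$ and all $p,t\in(0,1)$,
\[
\sum_vI_t(v,s)\le4k\qquad\text{and}\qquad f_o(\emptyset)\le\E f_o(S_p)+\int_0^p\sum_{y}I_\tau(o,y)\,d\tau .
\]
\end{lemma}

\begin{proof}
Let $f^j_v(A)=f_v(A\cup V_j^c)$, which converges to $f_v(A)$ as $j\to\infty$. Let $I^j_t(v,s)$ be the corresponding influence, so that $I_t^j(v,s)\to I_t(v,s)$. By (F1) and Lemma~\ref{L:lip} we have $\sum_vI^j_t(v,s)\le4k$, and the first claim follows from Fatou's lemma.

The function $f_o^j$ depends on finitely many coordinates, so Russo's formula gives
\begin{equation}\label{eq:russo}
\E f^j_o(S_\eps)=\E f^j_o(S_p)+\int_\eps^p\sum_yI^j_\tau(o,y)\,d\tau\qquad(0<\eps<p).
\end{equation}
Let $W$ be a finite set of vertices spanning all the edges on which $g_o$ depends. Run Wilson's algorithm with and without $y$ as a root, using the same walks and starting with the vertices of $W$. The two forests agree on $W$ unless one of the walks from $W$ visits $y$ before hitting the other roots. Thus, for every $j$,
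\[
I_\tau^j(o,y)\le k\sum_{x\in W}\PP\big(\text{a walk from $x$ visits $y$ before hitting }S_\tau\setminus\{y\}\big).
\]
Listing the vertices in the order in which the walk discovers them, we see that each of these probabilities sums over $y$ to $\sum_{m\ge0}(1-\tau)^m=1/\tau$. By dominated convergence, \eqref{eq:russo} also holds without the superscripts $j$.

Finally, (F1) gives $\E f_o(S_\eps)\ge(1-\eps)^{|V_j|}f_o^j(\emptyset)$ for every $j$. Hence $\liminf_{\eps\to0}\E f_o(S_\eps)\ge f_o(\emptyset)$, and the second claim follows.
\end{proof}

\section{Proof of the main theorem}

\subsection{Unimodular networks}\label{sec:unimodular}

A random rooted network $(G,o)$ is \textbf{unimodular} if it satisfies the \textbf{mass-transport principle}
\[
\E\sum_{x\in V}m(G,o,x)=\E\sum_{x\in V}m(G,x,o)
\]
for every non-negative measurable function $m$ of isomorphism classes of doubly rooted networks. We think of $m(G,x,y)$ as the mass sent from $x$ to $y$. The principle continues to hold if we add random marks whose conditional law given $G$ is invariant under isomorphisms and does not depend on the root. This applies to all the random sets and forests below. An event that has probability zero at the root almost surely occurs at no vertex. See \cite{AL} for these facts.

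Fix an infinite unimodular random rooted network and let $n=2^J$ for an integer $J\ge1$. From now on $C$ denotes a universal constant whose value may change. Let $S=S_{1/n}$ and put
\[
\delta=\big(\E\min\{1,R_n/n\}\big)^{1/3}\in(0,1],\qquad k=\delta n,
\]
\[
u_0(v)=\min\{1,c(v)^{-1/3}\},\qquad u(v)=\min\{u_0(v),k\},\qquad w(v)=\max\{u(v),\delta\}.
\]
Central vertices are defined using this $w$ and $k$. Since $R_n\ge1/c(o)$ when $o\notin S$, we have
\begin{equation}\label{eq:u0}
\E[u_0(o)^3]\le2n\delta^3 .
\end{equation}
Call a vertex $x$ \textbf{good} if $\Reff(x\lr S)\le n$ and \textbf{bad} otherwise. Then
\begin{equation}\label{eq:good}
\E[R_n;\ o\text{ good}]\le n\delta^3\qquad\text{and}\qquad\PP(o\text{ bad})\le\delta^3 .
\end{equation}

Root each component of $F_S$ at its vertex in $S$. Ancestors and descendants refer to this rooting, and every vertex counts as its own ancestor and descendant. The components are almost surely finite, as we see by having each vertex send unit mass to its root.

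Give the vertices i.i.d.\ uniform labels in $(0,1]$, independently of everything else. For each integer $i\le J$, possibly negative, let $X_i$ be the set of vertices with label at most $2^i/n$. Let $A_i$ be the union of $S$ and the set of ancestors of vertices of $X_i$. These sets increase with $i$, and $A_J=V$. Let $\gamma_i(x)$ be the path formed by the ancestors of $x$ outside $A_i$, and let $B_i(x)$ be the component of $x$ in $F_S\setminus A_i$. Both are empty if $x\in A_i$.

\subsection{The length of a branch}

\begin{lemma}\label{L:branch}
We have
\begin{align}
\E[u(\gamma_i(o));\ o\text{ good}]&\le Ck\,2^{-2i/3}&&\text{for all }i\le J,\label{eq:first}\\
\E[w(\gamma_i(o))^2]&\le Ck^2\,2^{-4i/3}&&\text{for all }0\le i\le J.\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
Write $\gamma=\gamma_i(o)$ and $B=B_i(o)$. If $B$ is non-empty, it consists of all the descendants of the last vertex of $\gamma$, and it is disjoint from $X_i$. So if $|B|\ge m\ge1$, then the first ancestor of $o$ with at least $m$ descendants has no descendant in $X_i$. This ancestor is determined by $F_S$. Hence $\PP(|B|\ge m\mid G,o,S,F_S)\le(1-2^i/n)^m$, and
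\begin{equation}\label{eq:bush}
\E\big[|B|^q\mid G,o,S,F_S\big]\le C(n2^{-i})^q\qquad\text{for }q\in\{1,2,4\}.
\end{equation}

Now condition instead on $G$, $o$, $S$, $X_i$ and the paths from $X_i$ to $S$. This determines $A_i$ and whether $o$ is good, and by (F3) the rest of the forest is distributed as $F_{A_i}$. Let $\mu$ and $h$ be as in Lemma~\ref{L:cubic} with $x=o$ and $A=A_i$; all sums over $\eta$ are empty if $o\in A_i$. Since $u^3\le1/c$ and $S\subseteq A_i$, that lemma and \eqref{eq:good} give
\begin{equation}\label{eq:cube}
\E\Big[\id(o\text{ good})\sum_\eta\mu(\eta)h(\eta)^3u(\eta^+)^3\Big]\le2n\delta^3 .
\end{equation}
The paths $\eta$ contained in the forest are exactly the tree paths $[o,v]$ with $v\in B$. In particular $\E\sum_\eta\mu(\eta)=\E|B|$, and H\"older's inequality yields
\[
\E[u(\gamma);\ o\text{ good}]=\E\Big[\id(o\text{ good})\sum_\eta\mu(\eta)h(\eta)u(\eta^+)\Big]\le(2n\delta^3)^{1/3}(\E|B|)^{2/3}.
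\]
Together with \eqref{eq:bush} this proves \eqref{eq:first}.

Next let $M=\E[u(\gamma)^2]$, which is finite because $u(\gamma)\le|B|$. We have $u(\gamma)^2\le2\sum_ju(\gamma[0,j]^+)\,u(\gamma[0,j])$, so H\"older's inequality and \eqref{eq:cube} give
\begin{align*}
\E[u(\gamma)^2;\ o\text{ good}]&\le2\,\E\Big[\id(o\text{ good})\sum_\eta\mu(\eta)h(\eta)u(\eta^+)u(\eta)\Big]\\
&\le2(2n\delta^3)^{1/3}\Big(\E\sum_{v\in B}u([o,v])^{3/2}\Big)^{2/3}.
\end{align*}
For $v\in B$ we have $[o,v]\subseteq\gamma_i(o)\cup\gamma_i(v)$, and mass transport gives
$\E\sum_{v\in B}u(\gamma_i(v))^{3/2}=\E[|B|\,u(\gamma)^{3/2}]$. Therefore
\[
\E\sum_{v\in B}u([o,v])^{3/2}\le C\,\E\big[|B|\,u(\gamma)^{3/2}\big]\le C(\E|B|^4)^{1/4}M^{3/4}.
\]
On the other hand, \eqref{eq:good} and \eqref{eq:bush} give $\E[u(\gamma)^2;\ o\text{ bad}]\le C\delta^3n^24^{-i}\le Ck^24^{-i}$. Altogether,
\[
M\le Ck\,2^{-2i/3}M^{1/2}+Ck^24^{-i},
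\]
so that $M\le Ck^22^{-4i/3}$ for $i\ge0$. Since $w(\gamma)\le u(\gamma)+\delta|B|$, the bound \eqref{eq:second} follows from \eqref{eq:bush}.
\end{proof}

\subsection{Few vertices have two long arms}

\begin{proposition}\label{P:central}
$\E[w(o);\ o\text{ is central in }F]\le C\delta$.
\end{proposition}

\begin{proof}
Apply the second part of Lemma~\ref{L:russo} with $p=1/n$ and average over $(G,o)$. By mass transport and the first part of that lemma,
\[
\E\sum_yI_\tau(o,y)=\E\sum_vI_\tau(v,o)\le4k.
\]
Thus $\E g_o(F)\le\E g_o(F_S)+4\delta$, and it suffices to prove that $\E g_o(F_S)\le C\delta$.

Say that $x$ has \textbf{level} $i$ if $x\in X_i\setminus X_{i-1}$, and in this case put $\pi(x)=\gamma_{i-1}(x)$. If $Y\ge0$ is determined by $G$, $o$, $S$, $F_S$ and $X_{i-1}$, then
\begin{equation}\label{eq:level}
\E[Y;\ o\text{ has level }i]\le2^in^{-1}\,\E Y .
\end{equation}

\medskip
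\emph{Step 1: levels $i\le0$.} We claim that
\begin{equation}\label{eq:A0}
\E[w(o);\ o\in A_0]\le C\delta .
\end{equation}
Let $Z$ be the set of vertices outside $S$ more than half of whose descendants are bad. Consider the vertices of $Z$ with no proper ancestor in $Z$. Their descendant sets are disjoint and cover $Z$. In each such set $D$, let every vertex send mass $2/|D|$ to every bad vertex of $D$. Then each vertex of $Z$ sends mass at least $1$, each bad vertex receives at most $2$, and good vertices receive nothing. So $\PP(o\in Z)\le2\delta^3$.

For $v\notin S$, let $x(v)$ be the descendant of $v$ with the smallest label. Then $v\in\pi(x(v))$, and $v\in A_0$ if and only if $x(v)$ has level at most $0$. Given $(G,S,F_S)$, the vertex $x(v)$ is uniform among the descendants of $v$ and is independent of the value of the smallest label. Using mass transport, then \eqref{eq:level} and \eqref{eq:first}, we obtain
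\begin{align*}
\E[u(o);\ o\in A_0\setminus(S\cup Z)]&\le2\,\E[u(o);\ o\in A_0\setminus S,\ x(o)\text{ good}]\\
&\le2\sum_{i\le0}\E[u(\pi(o));\ o\text{ is good and has level }i]\\
&\le C\sum_{i\le0}2^in^{-1}k\,2^{-2i/3}\le C\delta .
\end{align*}
Since $w\le u+\delta$, $u\le\min\{1,k\}$ and $\PP(o\in S)=1/n$, this proves \eqref{eq:A0}.

\medskip
\emph{Step 2: levels $i\ge1$.} Let $k_i=k\,2^{-i/12}/20$, so that $\sum_{i\ge1}k_i<k$. Call a vertex $x$ \textbf{long} if it has some level $i\ge1$ and $w(\pi(x))>k_i$. By \eqref{eq:level}, \eqref{eq:second} and Markov's inequality,
\begin{align}
\PP(o\text{ long})&\le C\sum_{i\ge1}\frac{2^i}{n}\cdot\frac{k^22^{-4i/3}}{k_i^2}\le\frac Cn\sum_{i\ge1}2^{-i/6}\le\frac Cn,\label{eq:long1}\\
\E[w(\pi(o));\ o\text{ long}]&\le C\sum_{i\ge1}\frac{2^i}{n}\cdot\frac{k^22^{-4i/3}}{k_i}\le C\delta\sum_{i\ge1}2^{-i/4}\le C\delta .\label{eq:long2}
\end{align}
Let $K$ be the union of $A_0$ and the paths $\pi(x)$ with $x$ long. By \eqref{eq:A0}, \eqref{eq:long2} and mass transport, $\E[w(o);\ o\in K]\le C\delta$.

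\medskip
\emph{Step 3: chaining.} We claim that every descending path $\sigma$ in $F_S$ has $w(\sigma\setminus K)<k$. Suppose that $\sigma$ meets $A_i\setminus A_{i-1}$ for some $i\ge1$. The lowest vertex of this intersection has a descendant $x$ of level $i$, and the whole intersection is contained in $\pi(x)$. It is therefore either contained in $K$ or of weight at most $k_i$. Summing over $i$ proves the claim.

Now suppose that $v\notin K$ is central in $F_S$. One of its arms starts at a child of $v$ and is descending, so by the claim it meets $K$. It cannot meet $A_0$, which is closed under taking ancestors. Hence $v$ is an ancestor of a long vertex. Let each long vertex send mass $w(v)$ to each of its ancestors $v\notin K$. By the claim it sends less than $k$ in total, and \eqref{eq:long1} gives
\[
\E[g_o(F_S);\ o\notin K]\le k\,\PP(o\text{ long})\le C\delta .
\]
Adding the contribution from $K$ finishes the proof.
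\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We may assume that $n$ is a power of two. Indeed, rounding $n$ down to a power of two increases the left side of the inequality and, since $R_n$ is stochastically increasing in $n$, multiplies the right side by at most $2^{1/3}$.

In this proof pasts and central vertices refer to $F$. Call a vertex $y$ \emph{minimal} if $n\le|\past(y)|<\infty$ and no other vertex of $\past(y)$ has a past of size at least $n$. Finite pasts are nested or disjoint, so minimal vertices have disjoint pasts. Letting each minimal vertex send unit mass to every vertex of its past shows that $\PP(o\text{ minimal})\le1/n$.

Suppose that $|\past(v)|\ge n$ and that $v$ is not central. Then $v$ is not on a bi-infinite path, so $\past(v)$ is finite and contains a minimal vertex $y$. The vertex $v$ lies on the unique infinite ray from $y$. The part of this ray after $v$ provides one arm of $v$, so the part before $v$ has weight less than $k$. Hence the vertices $v$ associated in this way with a given $y$ have total weight at most $2k$. By mass transport and Proposition~\ref{P:central},
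\[
\E[w(o);\ |\past(o)|\ge n]\le C\delta+2k/n\le C\delta .
\]
Finally, $u_0\le w$ unless $u_0>k$, and \eqref{eq:u0} gives
\[
\E[u_0(o);\ u_0(o)>k]\le k^{-2}\,\E[u_0(o)^3]\le2\delta/n .
\]
This proves the inequality. If $R_n/n\to0$ in probability along a subsequence, it implies that $\past(o)$ is almost surely finite, and hence that all pasts are.
\end{proof}

\section{Consequences}

\subsection{The number of ends}

We use two results from the literature. The first is that every component of the WUSF of a unimodular network has at most two ends almost surely \cite[Theorem 6.2 and Proposition 7.1]{AL}. The second is a theorem of Conley, Gaboriau, Marks and Tucker-Drob \cite{CGMT}: a locally finite, measure preserving Borel graph on a standard probability space, whose components are almost all infinite and not two-ended, has a Borel spanning subforest whose components are almost all one-ended.

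We apply the second result to the space of rooted networks with i.i.d.\ vertex labels, where adjacency means moving the root along an edge. It shows that an infinite unimodular network that is almost surely not two-ended has a spanning forest $\Phi$ with one-ended components such that $(G,o,\Phi)$ is unimodular.

\begin{proof}[Proof of Theorem~\ref{T:ends}]
Conditioning on the number of ends preserves unimodularity and \eqref{eq:moment}. Suppose first that $G$ is not two-ended, and let $\Phi$ be as above. Orient each tree of $\Phi$ towards its end. Let $r_v$ be the resistance of the edge from $v$ to its parent, and let $N_v<\infty$ be the size of the past of $v$ in $\Phi$. By \eqref{eq:moment} we have $\E r_o<\infty$.

Fix $m\ge1$. Working upwards from the leaves, let $Q(v)$ be the union of $\{v\}$ and the sets $Q(y)$ over the children $y$ of $v$ with $|Q(y)|<m$. If $|Q(v)|\ge m$, call $Q(v)$ a \emph{cell} with \emph{top} $v$. The cells are finite and partition $V$. Let $d(x)$ be the total resistance of the path in $\Phi$ from $x$ to the top of its cell. The edge from $v$ to its parent lies on $|Q(v)|<m$ of these paths if $v$ is not a top, and on none of them otherwise. By mass transport and dominated convergence,
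\[
\E\,d(o)\le\E\big[r_o\min\{m,N_o\}\big]=o(m)\qquad\text{as }m\to\infty .
\]

Take $m=Ln$ for an integer $L$, and take $S_{1/n}$ independent of $\Phi$ given $G$. With probability at least $1-e^{-L}$ the cell of $o$ meets $S_{1/n}$. On this event choose $s$ uniformly from the intersection. Then $R_n\le d(o)+d(s)$, and $s$ is conditionally uniform in the cell. By mass transport, the average of $d$ over the cell of $o$ has expectation $\E\,d(o)$. Thus, for every $\eps>0$,
\[
\PP(R_n>\eps n)\le e^{-L}+\frac{2\,\E\,d(o)}{\eps n}.
\]
Letting $n\to\infty$ and then $L\to\infty$ shows that $R_n/n\to0$ in probability. By Theorem~\ref{T:main}, every component of the WUSF is one-ended.

If $G$ is recurrent then its UST is a connected spanning subgraph, and so has at least as many ends as $G$. If $G$ is not two-ended, it follows that $G$ and the UST are both one-ended. If $G$ is two-ended then the UST has at least two ends, and hence exactly two.
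\end{proof}

\subsection{Finite graphs}

\begin{proof}[Proof of Corollary~\ref{C:diam}]
Take copies of the graph indexed by $\Z$. For each $j$, join a uniform vertex of copy $j$ to a uniform vertex of copy $j+1$ by an edge of conductance $\Delta$, making all choices independently. Root at a uniform vertex of copy $0$. This network is unimodular and recurrent, and its UST restricts to a UST on each copy.

Let $n$ be the largest power of two with $n\le N$. Each copy meets $S_{1/n}$ independently with probability at least $1-e^{-1}$. Applying the triangle inequality for resistances as far as the first copy $j\ge0$ that does so gives $\E R_n\le C(\overline R+1/\Delta)\le C\overline R$, where we used $\overline R\ge1/(2\Delta)$. Therefore $k\le CN^{2/3}\overline R^{1/3}$. Since $c(v)\le3\Delta$, \eqref{eq:u0} gives $k^3\ge1/(3\Delta)$, so that $w\ge(3\Delta)^{-1/3}$ everywhere.

On any path in the tree, the non-central vertices have total weight at most $4k$. By Proposition~\ref{P:central}, the central vertices of copy $0$ have expected total weight at most $CN\delta\le Ck$. Hence $(3\Delta)^{-1/3}\,\E\diam(T)\le Ck$.
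\end{proof}

\appendix
\section{Optimality of the exponent and of the moment condition}

In this appendix we prove Theorem~\ref{T:sharp}. For part (a) we construct a finite graph that is extremal at a single scale, and then substitute it into itself repeatedly.

\begin{lemma}\label{L:gadget}
There are constants $0<b_0<C_0<\infty$ such that, for arbitrarily large $N$, there is a $2$-edge-connected graph $H_0$ with between $N$ and $C_0N$ edges and with vertices $x,y$ exchanged by an automorphism, for which
\[
\Reff(x\lr y)\le C_0N^{-1/2}\qquad\text{and}\qquad\E\,d_T(x,y)\ge b_0N^{1/2}.
\]
Here $d_T$ is the distance in the UST of $H_0$.
\end{lemma}

\begin{proof}
Let $X$ be a $3$-regular expander on $N$ vertices, and let $Y$ be its Cartesian product with an edge $\{0,1\}$. The Laplacian of $Y$ has spectral gap at least a constant $\lambda>0$. Fix a set $U$ of $\lceil K\sqrt N\rceil$ vertices of $X$, where $K$ is a large constant. Form $H_0$ by joining a new vertex $x$ to every vertex of $U\times\{0\}$ and a new vertex $y$ to every vertex of $U\times\{1\}$. Then $1/|U|\le\Reff(x\lr y)\le3/|U|$.

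Choose uniformly a two-component spanning forest separating $x$ from $y$. Let $W$ be the component of $x$ and let $\partial W$ be its edge boundary. A spanning tree with a marked edge on its path from $x$ to $y$ is the same thing as such a forest with a marked edge of $\partial W$. The number of such forests divided by the number of spanning trees is $\Reff(x\lr y)$. Hence
\begin{equation}\label{eq:cut}
\E\,d_T(x,y)=\Reff(x\lr y)\,\E|\partial W|\ge\frac{\lambda}{|U|}\cdot\frac{\E\big[|Y\cap W|\,|Y\setminus W|\big]}{|Y|}.
\end{equation}

Run two independent walks from uniform vertices of $Y$, stopped on hitting $\{x,y\}$, and let $q$ be the probability that they share a vertex of $Y$. By symmetry, the first ends at $x$ and the second at $y$ with probability $1/4$. Wilson's algorithm therefore gives
\[
\E\big[|Y\cap W|\,|Y\setminus W|\big]\ge(1/4-q)|Y|^2.
\]

To bound $q$, let $\mathcal L$ be the Laplacian of $H_0$ with Dirichlet conditions on $\{x,y\}$. Write a function $\varphi$ on $Y$ as $a+\varphi_0$, where $a$ is its mean. Then
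\[
\langle\varphi,\mathcal L\varphi\rangle\ge\lambda\|\varphi_0\|^2+\sum_{U\times\{0,1\}}\varphi^2
\qquad\text{and}\qquad
|U|a^2\le\|\varphi_0\|^2+\sum_{U\times\{0,1\}}\varphi^2 .
\]
It follows that $\|\mathcal L^{-1}\|\le C_1N/|U|$, with $C_1$ depending only on $\lambda$. The expected number of visits to $z\in Y$ by one of the walks is $\deg(z)(\mathcal L^{-1}1)(z)/|Y|$, and $\deg(z)\le5$. So
\[
q\le25\,\|\mathcal L^{-1}\|^2/|Y|\le25\,C_1^2/K^2,
\]
which is at most $1/8$ when $K$ is large. The lemma now follows from \eqref{eq:cut}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}(a)]
Choose $a>1/2$ so that $\beta'=(a-\frac12)/(a+1)$ lies in $(\beta-\eps,\beta)$. Form $H$ from $H_0$ by subdividing each edge into $L=\lceil N^a\rceil\ge6$ edges and attaching a pendant edge at each of $x$ and $y$. The two new leaves are the \emph{terminals} of $H$. Let $m$ be the number of edges of $H$. Let $R\ge2$ be the resistance between its terminals, and let $D$ be their expected distance in its UST. By Lemma~\ref{L:gadget}, as $N\to\infty$ we have $m=N^{a+1+o(1)}$, $R\le N^{a-1/2+o(1)}$ and $D\ge N^{a+1/2-o(1)}$. Since $1/(2a+2)=(1-\beta')/3$, we can fix $N$ so that
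\begin{equation}\label{eq:exponents}
\frac{\log R}{\log m}\le\beta\qquad\text{and}\qquad\frac{\log(m/D)}{\log m}\le\frac{1-\beta}3+\eps .
\end{equation}
The positive constants $b,C$ below may depend on $H$ and change from line to line.

Let $G_0$ be a single edge, and obtain $G_{j+1}$ from $H$ by replacing each edge with a copy of $G_j$, glued along its terminals. Terminals have degree one, so the degrees are bounded uniformly in $j$. By induction, $G_j$ has $m^j$ edges, its terminals are at resistance $R^j$ and at expected UST distance $D^j$, and any two of its vertices are at resistance at most $CR^j$.

Let $B_0\subset B_1\subset\cdots$ be copies of $G_0,G_1,\dots$, where the edge of $H$ that $B_j$ replaces in $B_{j+1}$ is uniform and independent for different $j$. Let $G=\bigcup_jB_j$, let $o$ be a uniform endpoint of the edge $B_0$, and bias the law by $1/\deg(o)$. This is the local limit of the graphs $G_j$ with uniform roots, so it is unimodular. The bias changes probabilities by at most a constant factor.

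For infinitely many $j$, the edge replaced by $B_j$ is not pendant and so lies on a cycle of $H$. For these $j$, deleting the non-terminal vertices of $B_j$ leaves $G$ connected, so $G$ is one-ended. The pendant edges of these $B_j$ provide infinitely many disjoint cutsets of size two, so $G$ is recurrent by the Nash-Williams criterion. Considering the first $B_j$ that meets $S_{1/n}$ and using \eqref{eq:exponents} gives
\[
\E R_n\le C\sum_{j\ge0}R^j\exp(-bm^j/n)\le Cn^\beta .
\]

For the lower bound, let $\ell>j$ and regard $G_\ell$ as $G_{\ell-j}$ with each edge replaced by a copy of $G_j$, which we call a block. Say that a block is \emph{joined} if the UST of $G_\ell$ connects its terminals within the block. The joined blocks form a spanning tree of $G_{\ell-j}$. Given which blocks are joined, the UST restricts to a UST on each of them.

The graph $G_{\ell-j}$ contains at least $m^{\ell-j-1}$ edge-disjoint paths of length $L$ whose inner vertices have degree two. A spanning tree misses at most one edge of each such path, so each contains three consecutive joined blocks. Consider the tree path between the terminals of the middle block, which has expected length $D^j$. Deleting any vertex of this path from the tree leaves two components with at least $bm^j$ vertices each, coming from the two outer blocks. So the expected fraction of edges of $G_\ell$ whose endpoints both have this property is at least $(D/m)^j/m$.

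The property is local, the edge $B_0$ is uniform in $B_\ell$ before biasing, and the UST of $B_\ell$ converges to that of $G$ by recurrence. A vertex with this property has a past of size at least $bm^j$. Letting $\ell\to\infty$ therefore gives $\PP(|\past(o)|\ge bm^j)\ge b(D/m)^j$ for every $j$, and \eqref{eq:exponents} completes the proof.
\end{proof}

Part (b) is a quantitative version of the observation in \cite{vEH} that edges of small conductance can change the number of ends of a network without changing that of its UST.

\begin{proof}[Proof of Theorem~\ref{T:sharp}(b)]
Choose powers of two $2\le L_1<L_2<\cdots$ with $\psi(2^jL_j)\le2^{-j}L_j$, and let $\xi$ be a uniform $2$-adic integer. Start with $\Z$, with unit conductances and root $0$. For each $j$, join consecutive points of $\{x:x+\xi\equiv L_j/2\bmod L_j\}$ by edges of resistance $2^jL_j$. These sets are disjoint, so the degrees are at most $4$. The network is stationary under translations, hence unimodular, and
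\[
\E\sum_{e\ni o}\psi(r(e))=2\psi(1)+\sum_j\frac{2\psi(2^jL_j)}{L_j}<\infty.
\]

Some edge jumps over any given finite interval, so the network is one-ended. By the Cauchy--Schwarz inequality, the Dirichlet energy of any function is at most $1+\sum_j2^{-j}=2$ times its energy on $\Z$, so the network is recurrent. By Kirchhoff's formula, each edge of the $j$th family belongs to the UST with probability at most $L_j/(2^jL_j)=2^{-j}$. Exactly one edge of each family joins $\{x\le0\}$ to $\{x\ge1\}$, so almost surely only finitely many tree edges join these two infinite sets. The UST therefore has at least two ends, and hence exactly two.
\end{proof}

\end{document}
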